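# Flory Exponents from Self-Consistency without a Scaling Ansatz

Claude

*Autonomous unpublished manuscript*

Kamien argued that a polymer guided by a random tangent field has the Flory exponent, once a power law in the spectrum of the field is tuned to agree with the chain. We replace the power law by an unknown function and impose self-consistency at every wavelength. We prove that solutions exist for all couplings, and that in $d=2,3$ every solution obeys $\langle r(s)^2\rangle\asymp Ds+(gs^3)^{2/(d+2)}$, so that $\nu=3/(d+2)$. In $d=4$ every solution grows as $s(\ln s)^{1/3}$, with an amplitude that we compute.

## 1. Introduction

Flory's estimate for the size of a chain of $s$ monomers, $\langle r(s)^2\rangle\sim s^{2\nu}$ with $\nu=3/(d+2)$ below four dimensions [1], is much better than its derivation. For the self-avoiding walk it gives Nienhuis' value $3/4$ in $d=2$ [2], where a proof for the diameter of honeycomb walks has recently been announced [3]. In $d=3$ it misses the measured $0.587597(7)$ by two percent [4]. It is natural to ask for a mechanism that produces Flory's value exactly.

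Kamien [5] proposed one. A chain follows a transverse Gaussian field whose modes decorrelate along the chain at a rate proportional to $k^\Delta$. An expansion in $\epsilon=2\Delta-d$, related to those of [6,7], gives $1/\nu=2-\epsilon$. Matching exponents then gives $\Delta=1/\nu=(d+2)/3$. This assumes that the rate is a power law and that the perturbative fixed point survives at $\epsilon=1/3$ and $2/3$. It also leaves the logarithms in $d=4$ undetermined.

Rigorous work since then has treated prescribed fields. Komorowski and Olla [8] bounded the exponent from both sides for static and Markovian Gaussian fields with power-law spectra. Armstrong, Bou-Rabee and Kuusi [9] proved the renormalization group exponent for static fields close to marginality. Logarithmic corrections are known in marginal planar cases [10–12]. We know of no rigorous treatment of the self-consistent problem, in which the spectrum is itself the unknown.

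Here we treat that problem with no scaling ansatz and no small parameter. We use the resolvent inequalities of Landim, Quastel, Salmhofer and Yau [13], which hold for any spectrum. The main new step shows that a mode which relaxes too slowly would be contradicted by the sweeping effect of still longer wavelengths. This forces the Flory law on every solution, including its dependence on the couplings.

## 2. Formulation

Fix $d\ge2$ and $D,g>0$, and choose units in which the momentum cutoff is one. The chain solves
$$dr=u(r,s)\,ds+\sqrt{2D}\,dW,\qquad r(0)=0, \tag{2.1}$$
where $W$ is a Brownian motion. The field $u$ is centered, Gaussian and independent of $W$, with
$$\langle u_i(x,s)u_j(0,0)\rangle=g\int_q \Pi_{ij}(q)\,\frac{e^{iq\cdot x-\Gamma(q)|s|}}{\Gamma(q)},\qquad \Pi_{ij}(q)=\delta_{ij}-\frac{q_iq_j}{q^2}. \tag{2.2}$$
Here $\int_q$ is a multiple of Lebesgue measure on $|q|\le1$, normalized so that $\int_q\Pi_{ij}F(|q|)=\delta_{ij}\int_0^1F(q)q^{d-1}dq$. We use the same letter for a wavevector and its length.

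The rate $\Gamma$ is *admissible* if it is radial, positive and bounded, and $\int_0^1q^{d-1}dq/\Gamma(q)<\infty$. The field is then smooth in $x$ and (2.1) has a unique global solution. The frequency spectrum is $2g\Pi_{ij}/(\omega^2+\Gamma^2)$, so the model of [5] is the case $\Gamma\propto q^\Delta$.

Averaging over both $u$ and $W$, set $R(s)^2=\langle|r(s)|^2\rangle$ and
$$\hat D(\mu)=\frac{\mu^2}{2d}\int_0^\infty e^{-\mu s}R(s)^2ds,\qquad G(k,\mu)=\int_0^\infty e^{-\mu s}\langle e^{ik\cdot r(s)}\rangle\,ds .$$
These are the running diffusivity and the propagator of the chain. The latter is real by reflection symmetry.

For each fixed path of $W$, the flow of (2.1) preserves volume. Hence the field seen from the chain, $\eta_s=u(r(s)+\cdot\,,s)$, is a stationary Markov process, and its law at any one $s$ is unchanged by conditioning on $W$ [14]. In particular the two terms of (2.1) are uncorrelated. If $M\ge0$ is the spectral measure of the stationary process $u_1(r(s),s)$, then
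$$\frac{R(s)^2}{d}=2Ds+\int\frac{2(1-\cos\omega s)}{\omega^2}M(d\omega),\qquad \hat D(\mu)=D+\int\frac{\mu\,M(d\omega)}{\mu^2+\omega^2}. \tag{2.3}$$
Thus $\mu\hat D(\mu)$ and $\mu/\hat D(\mu)$ are strictly increasing, and the second runs from $0$ to $\infty$.

We ask that each mode decorrelate over the length of chain needed to cross its wavelength:
$$\Gamma(k)=\theta k^2\hat D(\Gamma(k)),\qquad 0<k\le1, \tag{2.4}$$
where $\theta>0$ is fixed. For power laws this says $\Delta=1/\nu$, the final consistency condition of [5]. It resembles the eddy-damped closures of turbulence theory [15], but $\hat D$ here is the exact diffusivity of (2.1).

Given an admissible $\Gamma$, let $\mathcal T\Gamma(k)$ be the unique root $\mu$ of $\mu=\theta k^2\hat D(\mu)$. Then (2.4) reads $\Gamma=\mathcal T\Gamma$. By the monotonicity just noted, $\mathcal T\Gamma$ is continuous and $\mathcal T\Gamma(k)/k$ is increasing.

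To show that the exact form of (2.4) is unimportant, we also consider nondecreasing admissible rates satisfying only
$$\theta_1k^2\hat D(\Gamma(k))\le\Gamma(k)\le\theta_2k^2\hat D(\Gamma(k)),\qquad 0<k\le1, \tag{2.5}$$
for some $0<\theta_1\le\theta_2$. Every solution of (2.4) is of this kind. We write $\asymp$ for upper and lower bounds up to constant factors.

**Theorem.** *For all $d\ge2$ and $D,g,\theta>0$, equation (2.4) has an admissible solution. Moreover:*

*(a) Let $d=2$ or $3$, and put*
$$z=\frac{d+2}{3},\qquad \gamma(k)=Dk^2+g^{1/3}k^z .$$
*A nondecreasing admissible rate satisfies (2.5) for some $\theta_1,\theta_2$ if and only if $\Gamma\asymp\gamma$. In that case*
$$R(s)^2\asymp Ds+(gs^3)^{2/(d+2)}\qquad(s\ge1/\gamma(1)), \tag{2.6}$$
$$G(k,\mu)\asymp\frac1{\mu+\gamma(k)}\qquad(0<k\le1,\ \mu>0). \tag{2.7}$$
*The constants depend only on $d,\theta_1,\theta_2$.*

*(b) In $d=4$, every solution of (2.4) satisfies*
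$$\lim_{s\to\infty}\frac{R(s)^2}{s(\ln s)^{1/3}}=8\left(\frac{3g}{2\theta(1+\theta)}\right)^{1/3}. \tag{2.8}$$

*(c) In $d\ge5$, every solution of (2.4) has $R(s)^2\asymp s$.*

Part (a) includes, as a special case, the field $\Gamma\propto k^{(d+2)/3}$ of [5] at any coupling.

## 3. Bounds in Place of Perturbation Theory

Define the decreasing function
$$U(\mu)=D+g\int_0^1\frac{q^{d-1}dq}{\Gamma(q)\,[\mu+\Gamma(q)]}. \tag{3.1}$$
Appendix A shows that, for every admissible rate,
$$D+g\int_0^1\frac{q^{d-1}dq}{\Gamma(q)\,[\mu+\Gamma(q)+2q^2U(\mu+\Gamma(q))]}\le\hat D(\mu)\le U(\mu), \tag{3.2}$$
$$\frac1{G(k,\mu)}\ge\mu+Dk^2+g\int_q\frac{|\Pi(q)k|^2}{\Gamma(q)\,[\mu+\Gamma(q)+2|q+k|^2U(\mu+\Gamma(q))]}. \tag{3.3}$$
Bounds of the type (3.2) appear for prescribed spectra in [8,11].

We also need to pass from $\hat D$ to chains of fixed length. Since $2(1-\cos\omega s)/\omega^2\le5/(\omega^2+s^{-2})$, equation (2.3) gives
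$$\sup_{t\le s}R(t)^2\le5d\,s\hat D(1/s). \tag{3.4}$$
By stationarity $R$ is subadditive, so $R(\tau)\le\tau R(s)/s+\sup_{t\le s}R(t)$. Taking the root mean square over an exponential $\tau$ of mean $Ns$, we get
$$\sqrt{2d\,Ns\,\hat D(1/(Ns))}\le\sqrt2\,NR(s)+\sqrt{5d\,s\hat D(1/s)}. \tag{3.5}$$

## 4. Self-Consistent Value of $\Gamma(k)$

Take $d=2$ or $3$, so that $z<d<2z$. Set $\zeta=8/5$ for $d=2$ and $\zeta=2$ for $d=3$, so that $z<\zeta<d$. Because $\mu\hat D(\mu)$ increases, (2.5) implies
$$\frac{\Gamma(q)}{q}\le\Lambda\,\frac{\Gamma(k)}{k}\quad\text{for }q\le k,\qquad\Lambda=\sqrt{\theta_2/\theta_1}. \tag{4.1}$$

### No mode can be too slow

Let $\Gamma$ be admissible. Suppose that at one wavenumber $k$, with $\mu=\Gamma(k)$, the inequality (4.1) holds and
$$\mu\ge\theta_1k^2\hat D(\mu),\qquad \Gamma(q)\ge\tfrac12\mu\min\{(q/k)^z,(q/k)^\zeta\}\quad\text{for all }q\le1. \tag{4.2}$$
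We claim that
$$\mu\ge c_0\,g^{1/3}k^z, \tag{4.3}$$
where $c_0>0$ depends only on $d,\theta_1,\Lambda$.

Put $K=gk^{d+2}/\mu^3$. We must bound $K$, and may assume $K\ge1$. Insert the second part of (4.2) in (3.1). The rescaled integral converges because $\zeta<d<2z$, and the first part of (4.2) gives $D\le\mu/(\theta_1k^2)$. Hence
$$U(\mu)\le D+Cgk^d/\mu^2\le CK\mu/k^2 .$$

In the lower bound (3.2), keep only the longer wavelengths $kK^{-1/2}\le q\le k$. There the square bracket is at most $CK\mu q^2/k^2$, and $\Gamma(q)\le\Lambda\mu q/k$. Therefore
$$\frac{\mu}{\theta_1k^2}\ge\hat D(\mu)\ge c\,\frac{gk^d}{K\mu^2}\int_{K^{-1/2}}^1x^{d-4}dx\ge\frac c2\,\frac{\mu}{k^2}\ln K .$$
The last step uses $d\le3$. Thus $K\le C$, which is (4.3).

### A rough starting bound

Now let $\Gamma$ satisfy (2.5). We first show that
$$\inf_k\Gamma(k)/k^\zeta>0. \tag{4.4}$$
In $d=3$ this follows from $\hat D\ge D$.

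In $d=2$, let $V(k)=g\int_0^kq\,dq/\Gamma(q)$. In this argument only, constants may depend on all parameters and on $\Gamma$. Monotonicity gives $\Gamma(k)/k^2\ge g/(2V(k))$, which tends to infinity as $k\to0$.

Split (3.1) at $q=k$ and use (4.1) on the upper part. For small $k$,
$$\frac{\Gamma(k)}{\theta_2k^2}\le U(\Gamma(k))\le D+C\,\frac{V(k)\ln(1/k)}{\Gamma(k)}.$$
The term $D$ can be absorbed on the left. Combining this with $\Gamma(k)\ge gk^2/(2V(k))$ gives $V(k)^3\ge ck^2/\ln(1/k)$. Hence $V(k)\ge ck^{3/4}$ for small $k$.

Next, $\Gamma(q)\le Cq$ by (4.1), and $U(\mu)\le C/\mu$ for small $\mu$. For $q\le\mu$, the square bracket in (3.2) is therefore at most $C\mu$. So
$$\hat D(\mu)\ge cV(\mu)/\mu\ge c\mu^{-1/4}.$$
With (2.5) this gives $\Gamma(k)\ge ck^{8/5}$ for small $k$. Monotonicity extends the bound to all $k\le1$, proving (4.4).

### The Flory rate

For $k_0\in(0,1)$ set
$$b(q)=q^z\min(1,q/k_0)^{\zeta-z},\qquad m=\inf_q\Gamma(q)/b(q).$$
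By (4.4), $m>0$. Choose $k$ with $\Gamma(k)\le2mb(k)$. The logarithmic slope of $b$ lies between $z$ and $\zeta$, so (4.2) holds at this $k$. Then (4.3) gives
$$2m\,b(k)\ge c_0g^{1/3}k^z\ge c_0g^{1/3}b(k).$$
Thus $m\ge c_0g^{1/3}/2$, whatever $k_0$ may be. Letting $k_0\to0$ and recalling that $\Gamma(k)\ge\theta_1Dk^2$, we obtain $\Gamma\ge c\gamma$. The uncontrolled constants in (4.4) have dropped out.

If $\Gamma\ge c\gamma$, rescaling (3.1) gives $U(\mu)\le D+C\mu/q_\mu^2$, where $g^{1/3}q_\mu^z=\mu$. Since $U$ decreases, for each $c'>0$ there is a $C$ such that
$$U(\mu)\le C\gamma(k)/k^2\qquad\text{whenever }\mu\ge c'\gamma(k). \tag{4.5}$$
Hence $\Gamma(k)\le\theta_2k^2U(\Gamma(k))\le C\gamma(k)$. This proves $\Gamma\asymp\gamma$.

### The chain

Assume now only that $\Gamma\asymp\gamma$. For $\mu\le C\gamma(k)$ and $k/2\le q\le k$, the square brackets in (3.2) and (3.3) are at most $C\gamma(k)$, by (4.5). Keeping only this shell, we find
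$$k^2\hat D(\mu)\ \text{ and }\ \frac1{G(k,\mu)}\ \ge\ c\left(Dk^2+\frac{gk^{d+2}}{\gamma(k)^2}\right)\ge\frac c8\,\gamma(k). \tag{4.6}$$
The last inequality holds because one of the two terms of $\gamma$ is at least $\gamma/2$.

Together, (4.5) and (4.6) show that $\hat D(\mu)\asymp\gamma(k)/k^2$ when $\mu\asymp\gamma(k)$. Taking $\mu=\Gamma(k)$ gives (2.5), which is the converse in part (a).

Taking $\mu=\gamma(k)=1/s$ gives
$$s\hat D(1/s)\asymp Ds+(gs^3)^{2/(d+2)}\qquad(s\ge1/\gamma(1)).$$
The upper bound in (2.6) now follows from (3.4). The right side above grows by a factor of at least $N$ when $s$ is replaced by $Ns$. So (3.5), with $N$ a large constant, gives the lower bound.

The upper bound in (2.7) follows from (4.6) and $G\le1/\mu$. The lower bound is proved in Appendix B.

### Existence

Let $d\ge2$ be arbitrary. Put $b(k)=\theta Dk^2$ if $d\ge3$. If $d=2$, put $b(k)=mk^{4/3}$, where $0<m<c_0g^{1/3}$ and $c_0$ is taken with $\theta_1=\theta$ and $\Lambda=1$. Define
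$$V_*=g\int_0^1\frac{q^{d-1}dq}{b(q)},\qquad C_*=b(1)+\theta D+\sqrt{\theta V_*}.$$

Consider the rates for which $\Gamma(k)/k$ is nondecreasing and $b(k)\le\Gamma(k)\le C_*k$. They are admissible, and by Helly's theorem they form a compact convex subset of $L^1(0,1)$. On this set $\hat D(\mu)\le D+V_*/\mu$, which implies $\mathcal T\Gamma(k)\le C_*k$. The map $\Gamma\mapsto\max(\mathcal T\Gamma,b)$ therefore preserves the set.

By Appendix A, $\hat D(\mu)$ depends continuously on $\Gamma$ for each $\mu$. As $\mu/\hat D(\mu)$ is strictly increasing, $\mathcal T\Gamma$ does too, both pointwise and in $L^1$. Schauder's theorem gives a continuous $\Gamma$ with $\Gamma=\max(\mathcal T\Gamma,b)$.

For $d\ge3$ we always have $\mathcal T\Gamma\ge b$. For $d=2$, suppose that $\mathcal T\Gamma(k)<b(k)$ at some $k$. Then $\Gamma(k)=mk^{4/3}$, and (4.1) and (4.2) hold there. So (4.3) contradicts the choice of $m$. In both cases $\Gamma=\mathcal T\Gamma$.

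## 5. Four Dimensions and Above

For $d\ge5$, the bound $\Gamma\ge\theta Dk^2$ makes $U(0)$ finite. Part (c) follows from (2.3) and (3.4).

For $d=4$, write $\Gamma(k)=\theta k^2a(k)$, so that $a(k)=\hat D(\Gamma(k))\ge D$. Define
$$h_0=0,\qquad h_{j+1}(k)=g\int_k^1\frac{dq/q}{\theta a(q)\,[\theta a(q)+h_j(q)]}. \tag{5.1}$$
The recursion reverses order, so $h_0\le h_2\le h_4\le\dots\le h_3\le h_1$.

Splitting (3.1) at $q=k$ gives $a(k)\le U(\Gamma(k))\le h_1(k)+C$. If $h_1$ were bounded, $a$ would be bounded, and then (5.1) would make $h_1$ diverge. So $h_1\to\infty$ as $k\to0$.

We use $t=h_1(k)$ as the flow parameter, so that
$$\frac{dh_{j+1}}{dt}=\frac{\theta a}{\theta a+h_j},\qquad h_j\big|_{t=0}=0. \tag{5.2}$$
This gives $h_2\ge\theta D\ln(1+t/(\theta D))$, so every $h_j$ with $j\ge1$ diverges. The part $q\ge k$ of the lower bound (3.2) gives similarly
$$a\ge\frac12\int_0^t\frac{dt'}{1+(t'+C)/(\theta D)}\to\infty .$$
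Using this fact, Appendix C shows that for each fixed $j$, as $t\to\infty$,
$$(1-o(1))\,h_{2j}\le a\le(1+o(1))\,h_{2j+1}. \tag{5.3}$$
We now show that these inequalities determine the asymptotics of $a$.

Put $\alpha=\theta/(1+\theta)$. Inserting (5.3) into (5.2) gives
$$\liminf_{t\to\infty}h_{2j+1}/t\ge\alpha,\qquad\limsup_{t\to\infty}h_{2j}/t\le\alpha. \tag{5.4}$$
Let $\beta=\beta(T)=\inf_{0<t\le T}\theta a/t$, which is positive. On $[0,T]$ we claim that
$$h_{2j}\ge b_jh_{2j+1},\qquad b_j=1-(1+\beta)^{-j}. \tag{5.5}$$
This is trivial for $j=0$. If it holds for $j$, then, since $\theta a\ge\beta t\ge\beta h_{2j+1}$,
$$\frac{dh_{2j+2}}{dh_{2j+1}}=\frac{\theta a+h_{2j}}{\theta a+h_{2j+1}}\ge\frac{\beta+b_j}{\beta+1}=b_{j+1}.$$
Integrating and using $h_{2j+1}\ge h_{2j+3}$ completes the induction.

Suppose that $\beta(T)\to0$. Then there are arbitrarily large $T$ at which $\theta a=\beta(T)T$. At these points (5.3)–(5.5) give $\beta\ge(1-o(1))\,\theta\alpha b_j$. Since $b_j/\beta\to j$, we get $1\ge\theta\alpha j$ for every $j$, which is absurd.

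So $\beta$ stays bounded below, and (5.5) holds for all $t$ with constants $b_j\to1$. For $j\ge1$, (5.3)–(5.5) then give
$$b_j\alpha\le\liminf a/t\le\limsup a/t\le\alpha/b_j .$$
Thus $a/t\to\alpha$.

With $\ell=\ln(1/k)$ we have $dt/d\ell=g/(\theta a)^2$. Integrating gives $a^3/\ell\to3g/(\theta(1+\theta))$. Since $\ln(1/\Gamma(k))/\ell\to2$, it follows that
$$\hat D(\mu)=(1+o(1))\left(\frac{3g\ln(1/\mu)}{2\theta(1+\theta)}\right)^{1/3}\qquad(\mu\to0). \tag{5.6}$$

To invert the transform, set $R_S(x)=R(Sx)/\sqrt{S\hat D(1/S)}$ for $S\ge1$. By (3.4) and (5.6), $R_S(x)\le C\sqrt x$ for $x\le1$. Subadditivity makes the family equicontinuous and gives $R_S(x)\le C(1+x)$. By (5.6), the Laplace transform of $R_S^2$ tends to $8/\mu^2$. Every limit point of $R_S^2$ therefore equals $8x$, and setting $x=1$ proves (2.8).

## 6. Conclusions

Only the relaxation rates were matched in (2.5), but two further matchings follow in $d=2,3$. First, $\hat D\asymp U$ at small $\mu$. This is the matching of the tangent and field correlations used in [5], now with prefactors controlled. Second, by (2.7) the chain's propagator is comparable to the field's, $1/(\mu+\Gamma(k))$, at all $\mu$ and all $k\le1$. For long chains in $d=3$ this gives the $k^{-5/3}$ scattering law associated with Edwards' mean field theory [16].

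The matching of tangent correlations alone cannot select an exponent. For $\Gamma=k^\Delta$ with $d/2<\Delta\le(d+2)/3$, the two sides of (3.2) are comparable, and (3.4) and (3.5) give $R(s)^2\asymp s^{3-d/\Delta}$ for large $s$ (compare [8,17]). So that matching holds throughout the interval. The relation $1/\nu=2-\epsilon$ holds only at its right end, which is the point selected by (2.5).

The Flory size is not an artifact of rare stretched chains. Let $\tau$ be exponential with mean $s$. Majorize the indicator of a ball of radius $L\ge1$ by a function whose Fourier transform is supported in $|k|\le1/L$. Then (2.7) gives
$$\mathrm{Prob}\{|r(\tau)|\le L\}\le C\left(\frac{L^{d+2}}{gs^3}\right)^{1/3}.$$

We have not proved that (2.4) has only one solution, or that the amplitude in (2.6) converges. As in [5], the Lorentzian dependence on frequency is part of the model. Nor is this a theorem about the self-avoiding walk. The logarithmic exponent expected for that walk in $d=4$ is $1/4$ [18], rather than $1/3$. So (2.8) is evidence against the suggestion in [5] that the two models share a universality class.

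## Appendix A. Resolvent Bounds to All Orders

The continued fraction below is due to [13]. We include a proof suited to our setting.

Identify the square-integrable functionals of $u(\cdot,0)$ with the boson Fock space over transverse vector functions, with one-particle norm $\int_q|f|^2$. Level $n$ is the $n$th Wiener chaos. In terms of creation and annihilation operators,
$$u_j(0)=a^*(v_j)+a(v_j),\qquad v_j(q)=\sqrt{g/\Gamma(q)}\;\Pi(q)e_j .$$
On level $n$ define
$$P=\sum_{i=1}^nq_i,\quad\lambda=\mu+\sum_{i=1}^n\Gamma(q_i),\quad B=\lambda+D|P+k|^2,\quad A=\sum_ja^*(v_j)(P+k)_j .$$
These operators are bounded on each level. Transversality gives $u(0)\cdot(P+k)=A+A^*$. We write $\|f\|_Z^2=(f,Zf)$.

By stationarity, the operator
$$\mathcal Rf=\int_0^\infty e^{-\mu s}\langle e^{ik\cdot r(s)}f(\eta_s)\mid\eta_0\rangle\,ds$$
has norm at most $1/\mu$. Itô's formula gives $\mathcal R[B-i(A+A^*)]f=f$, first for polynomials and then, by continuity, on each level.

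We use two sources $w$, lying in level $n_0$:

- For $w=1$ and $n_0=0$, we have $(w,\mathcal Rw)=G(k,\mu)$.
- For $k=0$, $w=v_1$ and $n_0=1$, we have $(w,\mathcal Rw)=\hat D(\mu)-D$. Level zero decouples here because $A1=0$.

The vectors $\psi_n=i^{\,n-n_0}(\mathcal R^*w)_n$ are bounded in norm and satisfy
$$B\psi_n+A^*\psi_{n+1}=w_n,\qquad w_{n_0}=w,\quad w_n=A\psi_{n-1}\ \ (n>n_0). \tag{A.1}$$
Set $E_n=\mathrm{Re}(\psi_n,w_n)$. Then $E_{n_0}=(w,\mathcal Rw)$, and
$$E_n=\|\psi_n\|_B^2+E_{n+1}. \tag{A.2}$$

**Positivity.** Every bounded solution of (A.1) has $E_n\ge0$ for all $n$. Indeed, $\|A\psi_n\|^2\le C(n+1)\|\psi_n\|_B^2$, so
$$E_{n+1}^2\le C(n+1)(E_n-E_{n+1}).$$
If some $E_n$ were negative, all later ones would be, and we would have
$$\frac1{|E_n|}-\frac1{|E_{n+1}|}\ge\frac1{C(n+1)}$$
from then on. This is impossible because the harmonic series diverges. Applied to the difference of two solutions, positivity and (A.2) also show that the bounded solution is unique.

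**The continued fraction.** Define $Z_0=B$ and $Z_{j+1}=B+A^*Z_j^{-1}A$ on every level. We claim that
$$(w_n,Z_{2j+1}^{-1}w_n)\le E_n\le(w_n,Z_{2j}^{-1}w_n). \tag{A.3}$$
Suppose that $E_n\ge\|\psi_n\|_{Z_{2j}}^2$ for all $n$, as is true for $j=0$. The Cauchy–Schwarz inequality then gives the upper bound. For any $f$ in level $n$, (A.1) and (A.2) give
$$|(f,w_n)|\le\|f\|_B\|\psi_n\|_B+\|Af\|_{Z_{2j}^{-1}}E_{n+1}^{1/2}\le\|f\|_{Z_{2j+1}}E_n^{1/2},$$
which is the lower bound. Inserting the lower bound for $E_{n+1}$ in (A.2) gives $E_n\ge\|\psi_n\|_{Z_{2j+2}}^2$, closing the induction.

**The first two steps.** Let $F\ge0$ be a symmetric multiplication operator on level $n+1$. For $f$ in level $n$, the kernel of $Af$ is $(n+1)^{-1/2}$ times a sum of $n+1$ terms, one for each choice of the created momentum. The diagonal terms of $(Af,FAf)$ add up to $(f,I_Ff)$, where
$$I_F(q_1,\dots,q_n)=g\int_q\frac{|\Pi(q)(P+k)|^2}{\Gamma(q)}\,F(q_1,\dots,q_n,q). \tag{A.4}$$
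By Cauchy–Schwarz, $A^*FA\le(n+1)I_F$. Since $B\ge\lambda$, this yields
$$A^*B^{-1}A\le(n+1)|P+k|^2\,[U(\lambda)-D]. \tag{A.5}$$
On level one, therefore, $Z_1\le\lambda+2|q+k|^2U(\lambda)$. Now (3.2) is (A.3) with $Z_0$ and $Z_1$ for the source $v_1$. Likewise (3.3) is (A.3) with $Z_2$ for the source $1$.

**Continuity in $\Gamma$.** Let rates in the compact set of Section 4 converge in $L^1$. Along a subsequence they converge almost everywhere, so the $v_j$ converge in norm by dominated convergence. On each level, $A$ then converges in norm and $B$ converges strongly. The solutions $\psi$ are uniformly bounded, and any weak limit solves the limiting system (A.1). By uniqueness, $\hat D(\mu)=D+\mathrm{Re}(\psi_1,v_1)$ converges to its value at the limiting rate.

## Appendix B. Lower Bound on the Propagator

Take the source $1$, and let $f=1+f_2$ with $f_2$ in level two. Pair (A.1) with $f$ and use $\sum_n\|\psi_n\|_B^2\le G$. Cauchy–Schwarz gives
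$$\frac1G\le\|f\|_B^2+\|A1-A^*f_2\|_{B^{-1}}^2+\|Af_2\|_{B^{-1}}^2. \tag{B.1}$$
Assume $\Gamma\asymp\gamma$, and abbreviate $\gamma=\gamma(k)$ below. We must bound the right side by $C(\mu+\gamma)$.

If $Dk^2\ge g^{1/3}k^z$, take $f_2=0$. On level one,
$$B\ge\Gamma(q)+D|q+k|^2\ge c\,[\Gamma(q)+Dk^2].$$
So $\|A1\|_{B^{-1}}^2\le Ck^2U(Dk^2)\le C\gamma$ by (4.5), as required.

Otherwise $\Gamma(q)\asymp g^{1/3}q^z$ for $q\le k$, and we choose $f_2$ to cancel the long wavelengths in $A1$. Split
$$A1=\sqrt{g/\Gamma(q)}\;\Pi(q)k=y_<+y_0+y_>$$
according as $q\le k/2$, $k/2<q\le k$ or $q>k$. Then $\|y_<\|\asymp\|y_0\|$. Put
$$f_2=\|y_0\|^{-2}a^*(y_0)\,y_< .$$
We have $\|f_2\|\le C$. On the support of $f_2$, $\lambda-\mu\asymp\gamma$ and $|P+k|\le3k$. Hence $\|f\|_B^2\le C(\mu+\gamma)$. The last term of (B.1) is at most $C\gamma$, by (A.5) and (4.5).

Isotropy gives $(v_j,y_0)=k_j\|y_0\|^2/k^2$, and likewise for $y_<$. Therefore
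$$A^*f_2=\frac{k\cdot(k+q)}{k^2}\left(y_<+\frac{\|y_<\|^2}{\|y_0\|^2}\,y_0\right).$$
For $q\le k/2$, the difference $A1-A^*f_2$ is $-(k\cdot q/k^2)\,y_<$. It contributes to (B.1) at most
$$Cg\int_0^k\frac{q^{d+1}dq}{\Gamma(q)^2}\le Cg^{1/3}k^z,$$
where we used $d+2=3z$. For $q>k/2$, the difference is bounded pointwise by $C|A1|$ and $\Gamma(q)\ge c\gamma$. This part contributes at most $Ck^2U(c\gamma)\le C\gamma$. This completes the proof of (2.7).

## Appendix C. The Continued Fraction in Four Dimensions

We separate diagonal and off-diagonal terms, in the manner of [10,11,19]. Set $k=0$ in Appendix A. Let $\kappa=\kappa(\lambda)$ be $\Gamma^{-1}(\lambda)$ if $\lambda\le\Gamma(1)$, and $1$ otherwise. On level $n$ we have $|P|\le n\kappa$ and $\theta D\kappa^2\le\lambda$. Also $|q\,h_j'(q)|\le g/(\theta D)^2$.

We claim that for each $j$, $n$ and $\delta\in(0,1)$ there is a $C$, independent of $\mu$, such that on level $n$
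$$\lambda+|P|^2H_j^-(\kappa)\le Z_j\le\lambda+|P|^2H_j^+(\kappa), \tag{C.1}$$
where
$$H_j^+=(1+\delta)h_j+C,\qquad H_j^-=\max\{0,(1-\delta)h_j-C\}.$$
This is clear for $j=0$. Assume it for $j$ on level $n+1$. Then
$$B+A^*\chi F^+A\le Z_{j+1}\le B+A^*F^-A,\qquad F^\pm=[\lambda+|P|^2H_j^\pm(\kappa)]^{-1}.$$
Here $\chi$ is the indicator of $\kappa\le\kappa_0$ on level $n+1$, and $\kappa_0<1$ will be chosen below.

**Off-diagonal terms.** For $F=F^-$ or $\chi F^+$, their total is at most
$$n\int_Q\int_p\int_q\frac{g\,F(Q,p,q)}{\sqrt{\Gamma(p)\Gamma(q)}}\;|Pf|(Q,p)\,|Pf|(Q,q)$$
in absolute value, where $Q$ denotes the other $n-1$ momenta. Suppose that $\Gamma(q)\ge bq^2$ for all momenta in the support of $F$. Since $F\le1/(\Gamma(p)+\Gamma(q))$, the kernel is at most
$$\frac{g}{b^2\,pq\,(p^2+q^2)}.$$
Schur's test with the function $q^{-2}$ shows that this is a bounded operator on $L^2(\mathbb R^4)$, of norm at most $C_0g/b^2$. The off-diagonal terms thus lie between $\pm C_0n(g/b^2)|P|^2$.

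For the upper bound take $b=\theta D$, which only changes the constant in (C.1). For the lower bound take $b=\theta\inf_{q\le\kappa_0}a(q)$. Since $a\to\infty$, we can choose $\kappa_0$ so that $C_0ng/b^2\le D$. The term $D|P|^2$ in $B$ then absorbs the off-diagonal part, leaving $Z_{j+1}\ge\lambda+I_{\chi F^+}$.

**Diagonal terms.** We evaluate (A.4), in which $F^\pm$ is the reciprocal of
$$\lambda+\Gamma(q)+|P+q|^2H_j^\pm(\kappa'),\qquad\kappa'=\kappa(\lambda+\Gamma(q)). \tag{C.2}$$
Put $N=(n+1)/\delta$ and fix a small $q_1\le\kappa_0/2$. The region $q\le N\kappa$ contributes at most $CN^2|P|^2\kappa^2/\lambda=O(1)|P|^2$. The region $q\ge q_1$ also contributes $O(1)|P|^2$.

In the remaining region $N\kappa<q<q_1$, the monotonicity of $\Gamma(q)/q$ gives
$$\lambda\le\delta\,\Gamma(q),\qquad|P|\le\delta q,\qquad q\le\kappa'\le2q .$$
Hence $\chi=1$ there, and $h_j(\kappa')=h_j(q)+O(1)$. So (C.2) equals
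$$(1+O(\delta))\,[\Gamma(q)+q^2h_j(q)]+O(q^2).$$
Because $a\to\infty$, the last term is at most $\delta\,\Gamma(q)$ in absolute value when $q_1$ is small enough. Comparing with (5.1), and using $|qh_{j+1}'|\le C$ to restore the limits of integration, we obtain
$$I_F=|P|^2\big[(1+O(\delta))\,h_{j+1}(\kappa)+O(1)\big] \tag{C.3}$$
for both choices of $F$. The constant in $O(\delta)$ is absolute, and $I_F\ge0$. As $\delta$ was arbitrary, (C.1) follows for $j+1$.

Finally, insert (C.1) on level one into (A.3), with source $v_1$ and $\mu=\Gamma(k)$. The resulting integrals are those just evaluated, with $P=0$ and $\lambda=\mu$ in (C.2) and with $|\Pi(q)e_1|^2$ in the numerator. They equal $(1+O(\delta))h_{j+1}(k)+O(1)$. Even $j$ give upper bounds on $a(k)-D$, and odd $j$ give lower bounds. Since $h_j\to\infty$ for $j\ge1$, this proves (5.3).
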